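\documentclass{amsart}
\usepackage{amscd}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cKH}{\mathcal{KH}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cMpctf}{{\mathcal M}_{\mathrm{pctf}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\MSpec}{\operatorname{MSpec}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\lotimes}{\otimes^{\mathbf L}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[The Dilation theorem via excision]
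{The Dilation theorem for toric schemes \\ via excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $K$-theory and homotopy $K$-theory agree on
toric schemes over a regular ring, after passing to the direct limit
over a sequence of nontrivial dilations. The affine case is Gubeladze's
nilpotence conjecture. The proof is the same in every characteristic.
It rests on a Mayer-Vietoris property for the algebras of open convex
cones, and uses neither trace maps nor $cdh$ descent.
\end{abstract}

\subjclass[2020]{19D50, 19E08, 14M25}
\keywords{Toric scheme, algebraic $K$-theory, monoid algebra, excision}

\maketitle

\tableofcontents

\section*{Introduction}

A toric scheme over a ring $k$ is the $k$-realization $X_k$ of a monoid
scheme $X$, so it is glued from spectra of monoid algebras $k[A]$.
Raising every monomial to the $c$-th power defines an endomorphism
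$\theta_c$ of $X_k$, its \emph{dilation} by $c$. Given a sequence
$\fc=(c_1,c_2,\dots)$ of integers $\ge2$, we use a superscript $\fc$ for
the colimit along $\theta_{c_1},\theta_{c_2},\dots$. The
\emph{Dilation theorem} says that this colimit removes the difference
between the $K$-theory spectrum $\cK$ and the homotopy $K$-theory
spectrum $\cKH$. It holds for all partially cancellative torsionfree
(pctf) monoid schemes, a class which includes the toric ones.

\begin{thm}\label{thm:intro}
Let $k$ be a regular ring and $\fc$ a sequence of integers $\ge2$.
\begin{enumerate}
\item[(a)] If $X$ is a separated pctf monoid scheme of finite type, then
$\cK(X_k)^\fc\to\cKH(X_k)^\fc$ is a weak equivalence.
\item[(b)] If $A$ is a cancellative torsionfree monoid without nontrivial
units, then $K_*(k)\to K_*(k[A])^\fc$ is an isomorphism.
\end{enumerate}
\end{thm}

Part (b) was conjectured by Gubeladze, who proved it for $\Q$-algebras
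\cite{Gu05,Gu08}. Corti\~nas, Haesemeyer, Walker and Weibel proved (a) for
toric varieties in characteristic~$0$ in \cite{chww-toric}. They proved
both parts for regular rings containing a field in
\cite[8.3 and 8.4]{chww-p}, and for all regular rings in \cite{chww-mixed}.
Their method is to compare $K$-theory with cyclic or topological cyclic
homology, and to show that the latter satisfies $cdh$ descent after
dilation. Outside characteristic~$0$ this requires the cyclotomic trace,
the equivariant homotopy theory of the cyclic bar construction, and a
resolution of singularities for monoid schemes \cite{chww-monoid}.

The purpose of this paper is to prove Theorem \ref{thm:intro} without any
of these tools. Apart from the basic properties of $\cK$ and $\cKH$, we
use one result from $K$-theory: Tamme's form \cite{Tamme} of Suslin's
excision theorem \cite{Suslin}. This is a statement about arbitrary
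squares of rings, and a formal consequence of the localization theorem.

The idea is as follows. Dilation replaces the lattice of monomials by a
dense subgroup of a real vector space, and the ring $k[A]^\fc$ is built by
extensions from the nonunital algebras of open convex cones $U$. Given a
vector $m$, sweep $U$ along $m$ in one direction, in the other, and in
both. This gives open cones $U_+$, $U_-$ and $U_0$. Because the monomials
are dense, the algebras of these four cones form a square to which excision
applies. By induction we may assume that $\cK=\cKH$ for $U_0$, which is
invariant under more translations than $U$. Then any obstruction to
$\cK=\cKH$ for $U$ survives in $U_+$ or in $U_-$. Continuing, we can push
it to a half-space. But the algebra of a half-space is a union of
polynomial rings, so there is no obstruction.

Several ingredients come from earlier work. The reduction to open cones,
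and excision for their algebras viewed as ideals, are due to Gubeladze
\cite[3.3--3.5]{Gu03}, as is the passage from affine to general toric
schemes \cite[4.7]{Gu03}. Lemma \ref{lem:half} is a variant of his
approximation of divisible monoids by free ones \cite{Gu90}; it also
follows from \cite{EHS}. Our square was suggested by Vaintrob's theory of
almost modules on Novikov toric schemes \cite{Vaintrob}, as developed by
Kuwagaki and Zhang \cite{KZ}. In particular, Proposition \ref{prop:tor} is a
discrete form of the convolution formula for constant sheaves on open
convex sets. The localizing invariants of the torus-equivariant categories
in that theory are computed in \cite{Zhang}, following Efimov. What seems to
be new here is the use of this square for the ordinary $K$-theory of monoid
algebras, and the argument of Theorem \ref{thm:vanish}. Together they take
the place of both Gubeladze's pyramidal descent and $cdh$ descent.

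The paper is organized as follows. Section \ref{sec:monoids} introduces
the algebras of open cones and relates them to monoids. Section
\ref{sec:bar} computes their Tor groups. In Section \ref{sec:excision} we
apply excision and show that $\cK=\cKH$ for every open cone. The two parts
of Theorem \ref{thm:intro} are deduced in Section \ref{sec:main}, as
Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Monoids and open cones}\label{sec:monoids}

Unless we say otherwise, rings are commutative and unital; regular rings
are noetherian. We fix a regular ring $k$ and a sequence $\fc$ of integers
$\ge2$, and set $N_j=c_1\cdots c_j$. If $S$ is a subset of a real vector
space which is closed under addition, we write $S^\fc$ for the increasing
union $\bigcup_j N_j^{-1}S$.

Our terminology for monoids is that of \cite{chww-monoid,chww-p}. A
\emph{monoid} $A$ is commutative and has a zero element, and $k[A]$ is the
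$k$-algebra with basis $A\setminus\{0\}$. A monoid $C$ is \emph{cancellative
and torsionfree} if its nonzero elements embed in a torsionfree abelian
group. A monoid is \emph{pctf} if it is obtained from such a $C$ by
collapsing an ideal to zero.

We write $\cMpctf$ for the category of separated pctf monoid schemes of
finite type. An object $X$ of $\cMpctf$ is a finite space with a sheaf of
monoids, locally of the form $\MSpec(A)$, whose stalks are finitely
generated and pctf. The scheme $X_k$ is glued from the schemes
$\Spec k[A]$, and $X\mapsto X_k$ preserves open covers and intersections of
open subschemes \cite[5.3]{chww-monoid}. The dilation $\theta_c$ is the
identity on the space $X$, and $a\mapsto a^c$ on its sheaf of monoids.

\begin{defn}\label{def:cone}
Let $L$ be a lattice, $V=L\otimes\R$ and $\Lambda=L^\fc$, so that $\Lambda$
is a dense subgroup of $V$. An \emph{open cone} is a nonempty open subset
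$U\subseteq V$ which is closed under addition and under multiplication by
positive real numbers. We allow $U=V$, even if $V=0$. We write $J(U)$ for
the nonunital $k$-algebra with basis $\{\chi^a: a\in U\cap\Lambda\}$ and
product $\chi^a\chi^b=\chi^{a+b}$. We write
\[
R(U)=k\oplus J(U)
\]
for the $k$-algebra obtained from $J(U)$ by adjoining a new unit.
\end{defn}

Open cones are convex and contain arbitrarily small vectors. The second
property shows that
\begin{equation}\label{eq:absorb}
U+U'=U' \qquad\text{whenever $U\subseteq U'$ are open cones.}
\end{equation}

\begin{prop}\label{prop:faces}
If $A$ is a finitely generated pctf monoid, there are surjections of
$k$-algebras
\[
k[A]^\fc=B_0\onto B_1\onto\cdots\onto B_t=0,
\]
each of whose kernels is isomorphic, as a nonunital $k$-algebra, to $J(U)$
for some lattice $L$ and open cone $U\subseteq L\otimes\R$.
\end{prop}

\begin{proof}
We may assume that $A\ne0$, and that $A$ is a quotient of a finitely
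generated $C$ (lift generators of $A$ to $C$). In additive notation,
$k[A]=k[P]/k[I]$, where $P$ is a finitely generated submonoid of $\Z^n$
and $I\subseteq P$ satisfies $I+P\subseteq I$. Hence
$k[A]^\fc=k[P^\fc]/k[I^\fc]$.

The polyhedral cone $\sigma=\R_{\ge0}P$ is the disjoint union of the
relative interiors $\tau^\circ$ of its faces $\tau$. Fix $\tau$, and let
$g_1,\dots,g_s$ be the generators of $P$ lying in $\tau$. They generate
the monoid $P\cap\tau$, the cone $\tau$, and a lattice $L_\tau$. The set
$\tau^\circ$ is an open cone in $L_\tau\otimes\R$. We claim that
\begin{equation}\label{eq:deep}
Nx\in a+P\quad\text{for $N\gg0$,}\qquad
\text{if $x\in\tau^\circ\cap L_\tau$ and $a\in P\cap\tau$.}
\end{equation}
Indeed, $dx=\sum m_ig_i$ for some positive integers $d$ and $m_i$. If
$N=qd+r$ with $0\le r<d$, then $Nx-a=q\sum m_ig_i+(rx-a)$. The finitely many
elements $rx-a$ are integer combinations of the $g_i$, so $Nx-a\in P$ for
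$q\gg0$.

Taking $a=0$ in \eqref{eq:deep} gives
$\tau^\circ\cap P^\fc=\tau^\circ\cap L_\tau^\fc$. If $\tau$ meets $I$, then
taking $a\in I\cap\tau$ shows that this set lies in $I^\fc$. If not, it is
disjoint from $I^\fc$. Therefore
\[
k[A]^\fc=J(\tau_1^\circ)\oplus\cdots\oplus J(\tau_t^\circ)
\]
as a $k$-module, where $\tau_1,\dots,\tau_t$ are the faces disjoint from
$I$, listed by nonincreasing dimension, and $J(\tau^\circ)$ is formed
using $L_\tau$. If $x\in\tau^\circ$ and $y\in\sigma$, then every face
containing $x+y$ contains $\tau$. Thus the first $j$ summands form an
ideal, and we let $B_j$ be the quotient by this ideal.
\end{proof}

\begin{lem}\label{lem:half}
If $U$ is $V$, or the half-space $\{\ell>0\}$ defined by a nonzero real
linear form $\ell$, then $R(U)$ is a filtered union of regular rings.
\end{lem}

\begin{proof}
The ring $R(V)\cong k\times k[\Lambda]$ is the union of the regular rings
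$k\times k[N_j^{-1}L]$. For the half-space, we show that every finite set
$S\subset U\cap\Lambda$ lies in the $\N$-span of linearly independent
elements $b_0,\dots,b_r$ of $U\cap\Lambda$. It follows that $R(U)$ is a
filtered union of polynomial rings over $k$.

Replacing $L$ by some $N_j^{-1}L$, we may assume that $S\subset L$. After
scaling $\ell$ by a positive number, we may choose a basis $e_0,\dots,e_r$
of $L$ with $\ell(e_0)=1$. Fix an integer $M>r$ with
$M^{-1}L\subseteq\Lambda$. There are arbitrarily large integers $N$ with
$(MN)^{-1}L\subseteq\Lambda$. For such an $N$, set $u=e_0/N$, and for
$1\le i\le r$ choose $f_i\in e_i+\Z u$ with $0<\ell(f_i)\le1/N$. The
elements
\[
b_i=f_i/M\quad(1\le i\le r),\qquad b_0=u-(b_1+\dots+b_r)
\]
are linearly independent and lie in $\Lambda$. They lie in $U$ because
$M>r$. Each $x=\sum x_ie_i$ in $S$ can be written as
\[
x=yu+\sum_{i\ge1}x_if_i=yb_0+\sum_{i\ge1}(y+Mx_i)\,b_i
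\]
with $y\in\Z$. Applying $\ell$ gives
$y\ge N\ell(x)-\sum_{i\ge1}|x_i|$. Since $\ell(x)>0$, the coefficients $y$
and $y+Mx_i$ are positive for all $x\in S$ once $N$ is large.
\end{proof}

\section{The bar construction}\label{sec:bar}

Fix an open cone $U\subseteq V$, and write $a\prec b$ if $b-a\in U$. This
relation is transitive. For $W\subseteq V$ and $n\ge-1$, let $C_n(W)$ be the
free $k$-module on the chains $a_0\prec\dots\prec a_n$ in $W\cap\Lambda$.
In particular, $C_{-1}(W)=k$ is spanned by the empty chain. The alternating
sum of the maps omitting one $a_i$ makes $C_*(W)$ a chain complex.

\begin{lem}\label{lem:acyclic}
If $W$ is nonempty, open and convex, then $C_*(W)$ is acyclic.
\end{lem}

\begin{proof}
Let $z$ be a cycle and $S$ the finite set of its vertices. Let $\Omega$ be
the set of maps $f:S\to W$ such that $a\prec b$ implies $f(a)\prec f(b)$.
This is an open convex subset of $V^S$, and it contains the inclusion of
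$S$. The subset $\Omega_\Lambda$ of $\Lambda$-valued maps is dense, and
each $f\in\Omega_\Lambda$ gives a cycle $f_*z$. We first show that all of
these cycles are homologous.

Write $f\prec g$ if $f(a)\prec g(a)$ for all $a\in S$. If $f\prec g$ in
$\Omega_\Lambda$, then $[f_*z]=[g_*z]$, by the usual prism homotopy
\[
(a_0,\dots,a_n)\mapsto\sum\nolimits_i(-1)^i
\bigl(f(a_0),\dots,f(a_i),g(a_i),\dots,g(a_n)\bigr).
\]
Now let $f$ be any point of $\Omega$. The open set
$\{g\in\Omega:f\prec g\}$ contains $f+u$ for small $u\in U$, so it contains
some $g\in\Omega_\Lambda$. Then $\{h\in\Omega:h\prec g\}$ is a neighborhood
of $f$, and $[h_*z]=[g_*z]$ for every $h\in\Omega_\Lambda$ in this
neighborhood. Thus $h\mapsto[h_*z]$ extends to a locally constant function
on $\Omega$. Since $\Omega$ is connected, this function is constant, with
value $[z]$.

Choose $w\in W\cap\Lambda$, and $v\in W$ with $v\prec w$. For small $t>0$
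the map $a\mapsto(1-t)v+ta$ belongs to $\Omega$, and all of its values are
$\prec w$. By density, the same holds for some $f\in\Omega_\Lambda$.
Appending $w$ to each chain in $f_*z$ gives an element with boundary
$\pm f_*z$. Hence $[z]=0$.
\end{proof}

\begin{prop}\label{prop:tor}
If $U'$ and $U''$ are open cones containing $U$, then multiplication is a
quasi-isomorphism
\[
J(U')\lotimes_{R(U)}J(U'')\longrightarrow J(U'+U'').
\]
\end{prop}

\begin{proof}
Since all the modules involved are free over $k$, the source is computed
by the normalized bar complex, with
$J(U')\otimes_kJ(U)^{\otimes n}\otimes_kJ(U'')$ in degree $n$. We place
$J(U'+U'')$ in degree $-1$, and must show that the result is acyclic.

This complex is graded by $\Lambda$. In degree $n\ge0$ and weight $x$, it
has a basis consisting of the tuples $(a,u_1,\dots,u_n,b)$ of elements of
$\Lambda$ with sum $x$, where $a\in U'$, $u_i\in U$ and $b\in U''$. The
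partial sums $a_i=a+u_1+\dots+u_i$ identify these tuples with the chains
$a_0\prec\dots\prec a_n$ in $W\cap\Lambda$, where
\[
W=U'\cap(x-U'').
\]
The $i$-th face map omits $a_i$. If $x\notin U'+U''$, then $W$ is empty and
the weight $x$ part of the complex is zero. Otherwise the weight $x$ part
is $C_*(W)$, and Lemma \ref{lem:acyclic} applies.
\end{proof}

Following \cite{Tamme}, we call a ring map $R\to R'$ \emph{Tor-unital} if
multiplication $R'\lotimes_RR'\to R'$ is a quasi-isomorphism.

\begin{cor}\label{cor:unital}
For open cones $U\subseteq U'$, the augmentation $R(U)\to k$ and the
inclusion $R(U)\to R(U')$ are Tor-unital.
\end{cor}

\begin{proof}
Write $\otimes$ for $\lotimes_{R(U)}$, and set $J=J(U)$, $J'=J(U')$ and
$R'=R(U')$. By Proposition \ref{prop:tor} and \eqref{eq:absorb}, we have
$J\otimes J'\simeq J'$ and $J'\otimes J'\simeq J'$. The first of these says
that $k\otimes J'\simeq0$. For $U'=U$ this yields $k\otimes k\simeq k$,
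which is the first assertion. Using the exact sequence
$0\to J'\to R'\to k\to0$, we now get
\[
R'\otimes J'\simeq J'\otimes J'\simeq J'
\quad\text{and}\quad
R'\otimes k\simeq k\otimes k\simeq k.
\]
That is, the multiplication map $R'\otimes M\to M$ is a quasi-isomorphism
for the $R'$-modules $M=J'$ and $M=k$. Hence it is one for $M=R'$.
\end{proof}

\section{Excision for open cones}\label{sec:excision}

We write $\cK$ for nonconnective $K$-theory. Recall that $\cKH(Y)$ is the
realization of the simplicial spectrum $\cK(Y\times\Delta^\bullet)$, where
$\Delta^n\cong\Spec\Z[t_1,\dots,t_n]$. Let $\cF$ denote the homotopy fiber
of $\cK\to\cKH$. We need three standard facts \cite{TT,WeibelKH}: $\cF$ is
contractible on regular rings, it commutes with filtered colimits of rings,
and it has the Mayer-Vietoris property for open covers of noetherian
schemes.

We also need the following result, which is
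\cite[Theorem 2 and Example 3]{Tamme}.

\begin{thm}[Tamme]\label{thm:Tamme}
Consider a commutative square of rings
\[
\begin{CD}
R @>>> R'\\
@VVV @VVV\\
S @>>> S'
\end{CD}
\]
for which the associated sequence $0\to R\to R'\oplus S\to S'\to0$ is exact
and $R\to R'$ is Tor-unital. Then $\cK$ takes it to a homotopy cartesian
square.
\end{thm}

Both hypotheses are preserved by adjoining polynomial variables, and
realization preserves homotopy cartesian squares of spectra. Hence the
conclusion also holds for $\cKH$ and for $\cF$.

Given an open cone $U$ and a vector $m\in V$, we define open cones
\[
U_+=U+\R_{\ge0}\,m,\qquad U_-=U-\R_{\ge0}\,m,\qquad U_0=U+\R m.
\]

\begin{prop}\label{prop:squares}
Let $U$ be an open cone, let $m\in V$, and let $B$ be a $k$-algebra
containing $J(U)$ as an ideal. Then $\cF$ takes each of the following
squares to a homotopy cartesian square:
\[
\begin{CD}
R(U) @>>> R(U_+)\\
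@VVV @VVV\\
R(U_-) @>>> R(U_0)
\end{CD}
\qquad\qquad
\begin{CD}
R(U) @>>> k\\
@VVV @VVV\\
B @>>> B/J(U).
\end{CD}
\]
\end{prop}

\begin{proof}
The top maps are Tor-unital by Corollary \ref{cor:unital}, so it remains to
check the exactness hypothesis of Theorem \ref{thm:Tamme}. This is clear for
the right square. For the left square it holds because $U_+\cup U_-=U_0$
and $U_+\cap U_-=U$. To see the latter, note that a point of $U_+\cap U_-$
lies on a segment with both ends in the convex set $U$.
\end{proof}

\begin{thm}\label{thm:vanish}
The spectrum $\cF(R(U))$ is contractible for every open cone $U$.
\end{thm}

\begin{proof}
Write $F_q(U)$ for $\pi_q\cF(R(U))$, and let $E(U)$ be the linear subspace
$\{v\in V:U+\R v=U\}$. By \eqref{eq:absorb}, $U\subseteq U'$ implies
$E(U)\subseteq E(U')$.

Suppose that the theorem fails in $V$. Choose a counterexample $U$ with
$\dim E(U)$ as large as possible, and a nonzero $\alpha\in F_q(U)$. Consider
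the open cones $U'\supseteq U$ for which $\alpha$ has nonzero image in
$F_q(U')$. This family is closed under unions of nonempty chains, because
$\cF$ commutes with filtered colimits. By Zorn's lemma it has a maximal
member. Replacing $U$ by this member keeps $\dim E(U)$ maximal, so we may
assume that $\alpha$ maps to zero for every open cone strictly containing
$U$.

By Lemma \ref{lem:half}, $U$ is neither $V$ nor a half-space. Since
$U\ne V$ we have $0\notin U$, so some linear form $\ell$ is positive on
$U$. Since $U\ne\{\ell>0\}$, there is an $x\notin U$ with $\ell(x)>0$.
Choose $u\in U$ so small that $m=x-u$ satisfies $\ell(m)>0$. Then $U_+$
contains $x$, and $U_-$ contains points where $\ell<0$. Thus both cones
strictly contain $U$, and $\alpha$ maps to zero in
$F_q(U_+)\oplus F_q(U_-)$.

On the other hand, $E(U_0)$ contains both $E(U)$ and $m$, and
$m\notin E(U)$. Hence $\cF(R(U_0))$ is contractible by the choice of $U$.
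The exact sequence
\[
0=F_{q+1}(U_0)\longrightarrow F_q(U)\longrightarrow F_q(U_+)\oplus F_q(U_-)
\]
given by Proposition \ref{prop:squares} now shows that $\alpha=0$, a
contradiction.
\end{proof}

\section{The Dilation theorem}\label{sec:main}

\begin{thm}\label{thm:main}
For every regular ring $k$, every sequence $\fc$ of integers $\ge2$ and
every $X$ in $\cMpctf$, the map $\cK(X_k)^\fc\to\cKH(X_k)^\fc$ is a weak
equivalence.
\end{thm}

\begin{proof}
We must show that $\cF(X_k)^\fc$ is contractible. Suppose first that
$X=\MSpec(A)$ with $A$ finitely generated and pctf, so that
$\cF(X_k)^\fc\simeq\cF(k[A]^\fc)$. Let $B_{j-1}\onto B_j$ be one of the
maps in Proposition \ref{prop:faces}, with kernel $J(U)$. The spectrum
$\cF(k)$ is contractible, and so is $\cF(R(U))$ by Theorem
\ref{thm:vanish}. The right square of Proposition \ref{prop:squares} then
gives $\cF(B_{j-1})\simeq\cF(B_j)$. Hence
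$\cF(k[A]^\fc)\simeq\cF(0)\simeq*$.

In general we use induction on the number of points of $X$, the empty case
being trivial. If $X$ has only one closed point, then an affine
neighborhood of that point is all of $X$. Thus $X=\MSpec(A)$, where $A$ is
the stalk at that point, and we are done. Otherwise, let $x\ne y$ be closed
points. The open subschemes $X\setminus\{x\}$ and $X\setminus\{y\}$ cover
$X$. They and their intersection have fewer points than $X$, and are
preserved by the dilations. The result follows from the Mayer-Vietoris
property of $\cF$, on passing to the colimit.
\end{proof}

\begin{cor}\label{cor:main}
Let $k$ and $\fc$ be as above, and let $A$ be a cancellative torsionfree
monoid without nontrivial units. Then $\cK(k)\to\cK(k[A])^\fc$ is a weak
equivalence.
\end{cor}

\begin{proof}
Every submonoid of $A$ is preserved by the dilations, so by passing to a
filtered colimit we may assume that $A$ is finitely generated. The cone
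spanned by $A$ then contains no line, so some integral linear form is
positive on all of its nonzero points. This makes $k[A]$ an $\N$-graded ring
with $k$ in degree~$0$. By homotopy invariance \cite{WeibelKH}, the map
$\cKH(k)\to\cKH(k[A])$ is a weak equivalence. The dilations fix $k$, so
\[
\cK(k)\simeq\cKH(k)\simeq\cKH(k[A])^\fc.
\]
Now apply Theorem \ref{thm:main} to $X=\MSpec(A)$.
\end{proof}

\begin{rem}
The proof of Corollary \ref{cor:main} uses the regularity of $k$ only to
know that $\cF$ vanishes on polynomial and Laurent polynomial rings over
$k$. By the Fundamental Theorem, this holds whenever $k$ is $K$-regular,
meaning that $K_*(k)\cong K_*(k[t_1,\dots,t_n])$ for all $n$. Commutativity
is not needed either. Indeed, Theorem \ref{thm:Tamme} holds for associative
rings, and the squares to which we apply it are obtained by tensoring $k$
with the corresponding squares of flat $\Z$-algebras, which preserves its
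hypotheses. Thus Corollary \ref{cor:main} holds for every $K$-regular
associative ring $k$, without the flatness assumptions made in
\cite{chww-mixed}.
\end{rem}

\end{document}
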